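# A short proof of the Chee–Kiah–Purkayastha–Wang bounds on cross-bifix-free codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(n,q)$ be the largest size of a $q$-ary cross-bifix-free code of length $n$. The main theorem of Chee, Kiah, Purkayastha and Wang states that $nC(n,q)/q^n$ has lower limit at least $(q-1)/(qe)$ and upper limit at most $1/2$. We give a self-contained proof of about one page. The lower bound uses one short induction and one union bound, and needs no Fibonacci numbers, generating functions or roots of polynomials. The proof covers all lengths, whereas the earlier arguments, including the original one, reach the constant $(q-1)/(qe)$ only along a subsequence. Together with a recent upper bound of Blackburn, it gives $C(n,q)\sim (q-1)q^{n-1}/(en)$.

## 1. Introduction

Fix $q\ge2$ and let $\Sigma=\{0,1,\dots,q-1\}$. A code $X\subseteq\Sigma^n$ is *cross-bifix-free*, or *non-overlapping*, if no nonempty proper suffix of a codeword is a prefix of a codeword, possibly the same one. Let $C(n,q)$ be the largest size of such a code.

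We write $0^k$ for a run of $k$ zeros. A word *contains* another if the latter occurs in it as a block of consecutive letters. Random letters are independent and uniform on $\Sigma$. Implied constants may depend on $q$.

The following is the main theorem of [4].

**Theorem 1.** *For every $q\ge 2$,*
$$
\liminf_{n\to\infty}\frac{C(n,q)}{q^n/n}\ge\frac{q-1}{qe}
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{C(n,q)}{q^n/n}\le\frac12 .
$$

### Previous results

*Upper bounds.* In [4], the bound $C(n,q)\le q^n/(2n-1)$ is deduced from a formula for the variance of a waiting time. Blackburn [1, Theorem 1] gave a direct proof in a few lines. Levenshtein [7] had already obtained the better constant $1/e$ using generating functions. Blackburn [2] recently lowered the constant to $(q-1)/(qe)$.

*Lower bounds.* The earlier arguments for the constant $(q-1)/(qe)$ use the *zero-run codes* of Gilbert [5] and Levenshtein [6]:
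$$
Z(n,k)=\{0^k\,b\,v\,a:\ a,b\in\Sigma\setminus\{0\},\ v\in\Sigma^{n-k-2}\text{ does not contain }0^k\}.
$$

- Gilbert and Levenshtein obtained this constant along the lengths $n=(q^i-1)/(q-1)$; see [1, Section 3].
- Chee et al. [4] express $|Z(n,k)|$ through weighted $k$-step Fibonacci numbers. They locate the roots of the characteristic polynomial, derive a Binet-type formula and estimate the dominant root $\alpha$. They then set $n=\lceil c\alpha^k\rceil$, so their argument also treats only one length for each $k$.
- Levy and Yaakobi [8] analysed the asymptotic size of the zero-run codes through estimates for run-length-limited words.
- Blackburn, Esfahani, Kreher and Stinson [3] gave an elementary proof of Levenshtein's bound in the binary case. They asked for asymptotically better constructions at intermediate lengths, such as $\lfloor 2^{j+1/2}\rfloor$.
- Blackburn [1, Lemma 3] gave a short union-bound argument for all lengths, with the smaller constant $(q-1)^2(2q-1)/(4q^4)$.

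The zero-run codes cannot give the lower limit in Theorem 1, however they are analysed. Proposition 3 below verifies this.

### What is new

Our contribution is a modified construction with a short analysis. It shows that
$$
C(n,q)\ge\left(\frac{q-1}{qe}-O\!\left(\frac{\log n}{n}\right)\right)\frac{q^n}{n}
\tag{1}
$$
as $n\to\infty$ through all integers. The argument needs no exact enumeration, no estimate of a growth rate and no optimisation, and it is the same for every $q$. To our knowledge, it is also the first complete proof of the lower limit as stated in Theorem 1. For the upper limit we reproduce Blackburn's argument from [1].

The idea is as follows. A codeword begins with a *marker*, contains no other marker, and ends with a nonzero letter. If markers have probability $p$, such words have density about $p\cdot e^{-np}\cdot\frac{q-1}{q}$, so we want $p\sim1/n$. In a zero-run code, $p=(q-1)q^{-k-1}$ can only be changed by factors of $q$. We attach a short tag to the run $0^k$, and adjust $p$ by choosing how many tags to allow.

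Two ingredients have precedents. Blackburn [1, Construction 2 and Section 5] adjusts the size of a set of initial words to avoid rounding losses over large alphabets. His initial words use a proper subalphabet, which leaves no freedom when $q=2$. The induction in Step 3 is a standard way to count words that avoid forbidden blocks; compare Miller [9] and Rosenfeld [10]. We give it in full.

## 2. Proof of Theorem 1

### The lower bound

**Step 1: the code.** Let $n\ge q^4$ and put $\lambda=1-1/n$. Define the integer $k\ge2$ by
$$
q^{k+2}\le n<q^{k+3}.
$$
There are $q^{k-2}\ge q^{2k}/n$ words of length $2k$ of the form
$$
0^k\,1\,t\,1,\qquad t\in\Sigma^{k-2}.
$$
Choose any $\lfloor\lambda^{2k}q^{2k}/n\rfloor$ of them and call them *markers*. Let $p$ be the probability that a random word of length $2k$ is a marker. Then
$$
\lambda^{2k}-nq^{-2k}\le np\le\lambda^{2k}.
\tag{2}
$$

Let $X$ be the set of all words $uva$ of length $n$ such that

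- $u$ is a marker;
- $v$ contains no marker, and the last $2k$ letters of $v$ do not contain $0^k$;
- $a$ is a nonzero letter.

Here $v$ has length $n-2k-1$, which is at least $2k$ because $n\ge2^{k+2}$.

**Step 2: $X$ is cross-bifix-free.** Suppose that a nonempty proper suffix $s$ of a codeword $uva$ is a prefix of a codeword. Every codeword begins with $0^k$, and $s$ ends with $a\ne0$. So $s$ has more than $k$ letters and begins with $0^k$.

Consider where this copy of $0^k$ lies in $uva$. It does not start at position $1$, since $s$ is proper. It does not start elsewhere in $u$, since it would then cover one of the $1$s at positions $k+1$ and $2k$. It does not cover $a$. Hence it lies in $v$, and by the definition of $X$ it starts before the last $2k$ letters of $v$.

The first $2k$ letters of $s$ therefore lie in $v$. They form a marker, because $s$ is a prefix of a codeword. This is a contradiction.

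**Step 3: avoiding the markers.** Let $f_m$ be the probability that a random word of length $m$ contains no marker. We show by induction that
$$
f_m\ge\lambda f_{m-1}\qquad(m\ge1).
\tag{3}
$$
For $m<2k$ we have $f_m=f_{m-1}=1$. Let $m\ge2k$. The induction hypothesis and (2) give
$$
f_{m-1}\ge\lambda^{2k-1}f_{m-2k}\ge np\,f_{m-2k}.
$$
If the first marker in a word of length $m$ ends at position $m$, then the last $2k$ letters form a marker and the first $m-2k$ letters contain none. Thus
$$
f_{m-1}-f_m\le p\,f_{m-2k}\le f_{m-1}/n,
$$
which is (3). In particular,
$$
f_{n-2k-1}\ge\lambda^{n-2k-1}\ge(1-1/n)^{n-1}>1/e .
$$

**Step 4: the size of $X$.** By the union bound, the last $2k$ letters of a random $v$ contain $0^k$ with probability at most $(k+1)q^{-k}$. The parts $u$, $v$ and $a$ of a random word are independent, so
$$
\frac{|X|}{q^n/n}\ \ge\ np\cdot\left(\frac1e-\frac{k+1}{q^k}\right)\cdot\frac{q-1}{q}.
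$$
We have $k=O(\log n)$ and $q^{-k}<q^3/n$. Hence $(k+1)q^{-k}=O((\log n)/n)$, and (2) gives $np\ge1-2k/n-q^6/n$. This proves (1), and with it the lower bound.

### The upper bound (Blackburn [1])

Let $X\subseteq\Sigma^n$ be any cross-bifix-free code. Write $2n-1$ random letters around a circle. For each position, the $n$ letters read clockwise from it form a codeword with probability $|X|/q^n$.

These $2n-1$ events are pairwise disjoint. Indeed, of any two positions, one lies $d$ steps clockwise from the other for some $1\le d\le n-1$. The last $n-d$ letters of one word are then the first $n-d$ letters of the other, so the two words cannot both be codewords.

Therefore $(2n-1)|X|/q^n\le1$, and $nC(n,q)/q^n\le n/(2n-1)\to1/2$. This completes the proof of Theorem 1. $\blacksquare$

## 3. Two complements

Nothing in this section is used in the proof above.

### The limit exists

Blackburn [2, Theorem 1] proves that, for fixed $q\ge2$,
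$$
C(n,q)\le\left(\frac{q-1}{qe}+O(n^{-1/4})\right)\frac{q^n}{n}.
$$
Together with the zero-run codes, this determines the upper limit of $nC(n,q)/q^n$. Together with (1), it determines the limit.

**Corollary 2.** *For every $q\ge2$,*
$$
\lim_{n\to\infty}\frac{C(n,q)}{q^n/n}=\frac{q-1}{qe}.
$$
*In particular, the codes of Step 1 have size $(1-o(1))\,C(n,q)$.*

### The zero-run codes do not suffice

It is known that the normalised size of the best zero-run code oscillates with $n$; see [8]. We include a direct argument to show that a change of construction is necessary.

**Proposition 3.** *Let $n=\lfloor\sqrt2\,q^j/(q-1)\rfloor$. For all sufficiently large $j$,*
$$
\max_{1\le k\le n-2}\frac{|Z(n,k)|}{q^n/n}\le0.35\,\frac{q-1}{q}.
$$

Note that $0.35<1/e=0.3678\ldots$.

*Proof.* Put $p=(q-1)q^{-k-1}$ and $x=np$. Let $g_m$ be the probability that a random word of length $m$ does not contain $0^k$. Then
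$$
\frac{|Z(n,k)|}{q^n/n}=\frac{q-1}{q}\,x\,g_{n-k-2}.
$$
If $k>\sqrt n$, then $x\le n2^{-\sqrt n}$, which tends to $0$. So assume $k\le\sqrt n$.

For $m\ge k+1$, the first copy of $0^k$ in a word of length $m$ ends at position $m$ exactly when the word consists of a word without $0^k$, then a nonzero letter, then $0^k$. Since $g_m$ is nonincreasing in $m$,
$$
g_m=g_{m-1}-p\,g_{m-k-1}\le(1-p)\,g_{m-1}.
$$
Thus $g_m\le e^{-p(m-k)}$ for all $m\ge0$, and so
$$
x\,g_{n-k-2}\le xe^{-\eta x},\qquad\text{where }\eta=1-\frac{2\sqrt n+2}{n}\to1 .
$$

If $k\ge j$, then $x\le\sqrt2/q<0.71$. If $k<j$, then $x\ge n(q-1)q^{-j}>1.4$ for large $j$. The function $xe^{-\eta x}$ increases up to $x=1/\eta$ and then decreases. For large $j$ we therefore have
$$
xe^{-\eta x}\le\max\{0.71e^{-0.71\eta},\ 1.4e^{-1.4\eta}\}.
$$
The two terms tend to $0.349\ldots$ and $0.345\ldots$, both of which are less than $0.35$. $\blacksquare$

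Along these lengths, the codes of Step 1 are therefore larger than every zero-run code by a factor of at least $1.05$ once $j$ is large. For $q=2$ these are the lengths $\lfloor2^{j+1/2}\rfloor$ asked about in [3].
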